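\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname*{Res}}

\title{Meixner polynomials of higher rank as matrix elements of $U(p,q)$ representations on Gaudin states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix elements of the scalar holomorphic representations of $U(p,q)$, $p\geqslant q$, are shown to be given by orthogonal polynomials in $pq$ discrete variables. For $q=1$ these are the multivariate Meixner polynomials. For $q\geqslant 2$ the oscillator states are replaced by the eigenstates of Gaudin Hamiltonians adapted to the group element. The result holds in the optimal range $\beta>q-1$ of the representation parameter and for every group element whose off-diagonal blocks have full rank. The orthogonality, duality, recurrence relations, difference equations and generating function of the polynomials are obtained. It is proved that the basis has to depend on the group element when $q\geqslant2$. The factorization into an amplitude and a scalar polynomial is then extended to all holomorphic discrete series representations.

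\medskip
\noindent AMS classification scheme numbers: 33C50, 22E46, 17B80
\end{abstract}

\section{Introduction}

The aim of this paper is to extend to an arbitrary signature the interpretation of the multivariate Meixner polynomials as matrix elements of group representations. Orthogonal polynomials in $pq$ discrete variables will be shown to give the matrix elements of the scalar holomorphic representations of $U(p,q)$, and hence of their restrictions to $SO(p,q)$. These representations are treated first. The other holomorphic discrete series are dealt with at the end.

The polynomials introduced by Meixner \cite{Meixner} are orthogonal for the negative binomial distribution. Griffiths \cite{Griffiths} found their analogues in $d$ variables for the negative multinomial distribution, and Iliev \cite{Iliev} proved that these are bispectral. Shibukawa \cite{Shibukawa} attached to symmetric cones a different generalization, which consists of symmetric polynomials indexed by partitions.

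Genest, Miki, Vinet and Zhedanov \cite{GMVZ} showed that a generic element $\Lambda$ of $SO(d,1)$, acting on the states of $d+1$ oscillators, has matrix elements
\begin{equation}\label{main}
\bra{x}\pi(\Lambda)\ket{n}=W(x)\,M_n(x),\qquad W(x)=\bra{x}\pi(\Lambda)\ket{0},
\end{equation}
where the $M_n$ are the polynomials of Griffiths. Groenevelt and Vermeulen \cite{GV} obtained \eqref{main} for the scalar holomorphic discrete series of $SU(1,d)$. They expected an extension to the holomorphic discrete series of $SU(p,q)$ with $p,q\geqslant2$, but none seems to have appeared. The difficulty is that $pq$ quantum numbers are needed, while a Cartan subalgebra supplies only $p+q-1$.

The extension is given here. The missing quantum numbers are eigenvalues of Gaudin Hamiltonians, which depend on $p+q$ real points $t_c$. These Hamiltonians are differential operators of order up to $q$, but they behave as first order operators at the Cauchy matrices built on the same points. When $\Lambda$ sends the origin to such a matrix, \eqref{main} holds with polynomials $M_n$ of total degree $|n|$ that form a basis of the polynomial ring in $pq$ variables (Theorem \ref{T1}). Every $\Lambda$ whose off-diagonal blocks have full rank takes this form in suitable orthonormal coordinates. The factorization \eqref{main}, still with scalar $W$ and $M_n$, also holds for every unitary representation whose underlying module is a generalized Verma module (Theorem \ref{T2}).

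The commutativity of the Hamiltonians is due to Talalaev \cite{Talalaev}, and the form used below to Mukhin, Tarasov and Varchenko \cite{MTV1}. They generate a quantum shift of argument algebra \cite{Rybnikov}. The closest earlier results concern cyclic vectors for such algebras. Feigin, Frenkel and Rybnikov \cite{FFR} proved cyclicity for irreducible finite-dimensional modules, by reduction to a principal nilpotent shift; this reduction is used in Section 7. Ryan and Volin \cite{RV} generated bases of spin chains in rectangular representations from a reference state, using a companion twist which corresponds to the adapted position of Section 2.4. The idea of deducing cyclicity from injectivity and a count of graded dimensions is taken from \cite{MTV2}. What is added here is the control of the degrees, which produces orthogonal polynomials, and the treatment of the whole continuous range of unitarity.

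The plan is the following. In Section 2, the representations and the Gaudin states are introduced. In Section 3, the factorization and the orthogonality relation are proved. Duality, recurrence relations and difference equations are derived in Section 4. In Section 5, the generating function is given and the cases $q=1$ and $p=q=2$ are made explicit. In Section 6, it is shown that neither the range of $\beta$ nor the dependence of the basis on $\Lambda$ can be improved upon. The vector-valued representations are treated in Section 7, and some remarks conclude the paper.

\section{Representations of $U(p,q)$ on Gaudin states}

In this section, the representations are recalled and the bases in which their matrix elements will be taken are constructed.

Let $N=p+q$ with $p\geqslant q\geqslant1$. The indices $a$, $b$, $c$ run from $1$ to $p$, $q$, $N$ respectively. The group $U(p,q)$ consists of the matrices with $\Lambda^\dagger\eta\Lambda=\eta$, where $\eta=\diag(1_p,-1_q)$. Their blocks are denoted by $\Lambda_{11},\ldots,\Lambda_{22}$, and $K=U(p)\times U(q)$. Representations are those of the universal covering group; the choice of a lift of $\Lambda$ only affects a phase. The rising factorial is written $(\alpha)_k$.

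\subsection{Coherent states}

The following facts are classical \cite{FK}. On the ball of $p\times q$ matrices of norm less than $1$, the kernel
\[
\langle z'|z\rangle=\det(1-z'^{\dagger}z)^{-\beta}
\]
is positive semidefinite exactly when $\beta\in\{0,1,\ldots,q-1\}$ or $\beta>q-1$. It then defines a Hilbert space $\mathcal H_\beta$, spanned by vectors $\ket z$ that depend holomorphically on $z$. The Taylor coefficients of order $m$ of $\ket z$ at $z=0$ span the \emph{level} $m$, and distinct levels are orthogonal. For $\beta>q-1$ all these coefficients are linearly independent. For $\beta=1,\ldots,q-1$ the first linear relation occurs at the level $\beta+1$. Unless otherwise stated, $\beta>q-1$.

For an $N\times q$ matrix $\zeta$ with upper block $\zeta_1$ and lower square block $\zeta_2$, put $\ket\zeta=(\det\zeta_2)^{-\beta}\ket{\zeta_1\zeta_2^{-1}}$. The unitary representation is $\pi(\Lambda)\ket\zeta=\ket{\Lambda\zeta}$. In particular,
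\begin{equation}\label{vac}
\pi(\Lambda)\ket0=(\det\Lambda_{22})^{-\beta}\ket w,\qquad w=\Lambda_{12}\Lambda_{22}^{-1}.
\end{equation}
For $q=1$ and integer $\beta$, it restricts to the representation used in \cite{GMVZ}.

The wave functions $f(\zeta)=\langle\psi|\zeta\rangle$ satisfy $f(\zeta g)=(\det g)^{-\beta}f(\zeta)$ for $g$ near $1$. Any holomorphic germ with this property, at any matrix of rank $q$, will be called \emph{homogeneous}. Where $\det\zeta_2\neq0$, homogeneous germs amount to arbitrary germs in $z=\zeta_1\zeta_2^{-1}$.

\subsection{Gaudin Hamiltonians}

Let $e_k$ denote the sum of the principal minors of size $k$ of a matrix, and let $\partial_h=(\partial/\partial h_{ij})$. For an $N\times N$ matrix $X$, let $\cC_k(X)\in U(\gl_N)$ be the element that acts as $e_k(\partial_h)\varrho(1+Xh)|_{h=0}$ in every representation $\varrho$ of $GL_N$. It is homogeneous of degree $k$ in $X$, and $\mathrm{Ad}(g)\cC_k(X)=\cC_k(gXg^{-1})$. For diagonal $X$,
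\[
\cC_k(X)=\sum_{|I|=k}C_I\prod_{c\in I}X_{cc},
\]
where $C_I$ is the Capelli determinant of the generators $E_{cc'}$, $c,c'\in I$. The elements $\cC_k(1)$ generate the center of $U(\gl_N)$. Each $C_I$ is real and is fixed by the anti-automorphism $g\mapsto\eta g^t\eta$, so it is symmetric on the smooth vectors of any unitary representation.

By the Cauchy--Binet formula, $\bra\psi\cC_k(X)\ket\zeta$ is obtained from $f(\zeta)=\langle\psi|\zeta\rangle$ by the differential operator
\begin{equation}\label{Cf}
(\cC_k(X)f)(\zeta)=e_k(\partial_h)\,f(\zeta+X\zeta h)\big|_{h=0},
\end{equation}
where $h$ is now of size $q\times q$. This operator commutes with the substitutions $\zeta\mapsto\zeta g$, and it vanishes for $k>q$.

Given an $N\times N$ matrix $T$, let $\cA_T$ be the algebra generated by the elements
\begin{equation}
B_k(t)=\cC_k\big((t-T)^{-1}\big),\qquad k=1,\ldots,N.
\end{equation}
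For $T=\diag(t_1,\ldots,t_N)$, the generalized Capelli identity of \cite{MTV1} states that
\[
\operatorname{cdet}\Big(\delta_{ij}\partial_t-\sum_c\frac{\zeta_{ci}\,\partial/\partial\zeta_{cj}}{t-t_c}\Big)_{i,j=1}^q=\sum_{k=0}^q(-1)^kB_k(t)\,\partial_t^{q-k},
\]
where $B_0=1$. By \cite{Talalaev}, the coefficients of this column determinant commute for all values of $t$. This holds for any number of columns of $\zeta$, and with $N$ columns the action of $U(\gl_N)$ is faithful. Hence $\cA_T$ is commutative for diagonal $T$, and so for every $T$ by conjugation and continuity.

Now let $T=T_1\oplus T_2$ be Hermitian and block diagonal. Suppose that its eigenvalues are distinct, and let $t_1,\ldots,t_p$ be those of $T_1$. The \emph{Gaudin Hamiltonians} are the $pq$ operators
\begin{equation}
H_{ak}=\Res_{t=t_a}B_k(t),\qquad 1\leqslant a\leqslant p,\quad 1\leqslant k\leqslant q.
\end{equation}
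After a conjugation by $K$ that makes $T$ diagonal, they read
\[
H_{ak}=\sum_{I\ni a,\ |I|=k}C_I\prod_{c\in I\setminus\{a\}}\frac1{t_a-t_c},\qquad H_{a1}=E_{aa}.
\]
They are symmetric, they commute, and $\sum_aH_{a1}$ measures the level. Thus $\mathcal H_\beta$ has an orthonormal basis of \emph{Gaudin states} $\ket x$, with $H_{ak}\ket x=x_{ak}\ket x$, $x\in\mathbb R^{pq}$, and level $|x|=\sum_ax_{a1}$.

\subsection{Explicit form of the Hamiltonians}

Let $d=\diag(d_1,\ldots,d_q)$ and $I\subset\{1,\ldots,q\}$. For any germ $g$ at the zero $q\times q$ matrix,
\begin{multline}\label{comb}
\det(\partial_h)_{II}\Big[\det(1+dh)^{-\beta}g\big(h(1+dh)^{-1}\big)\Big]_{h=0}\\
=\sum_{J\subset I}(|J|-\beta)_{|I|-|J|}\Big(\prod_{b\in I\setminus J}d_b\Big)\det(\partial)_{JJ}\,g(0).
\end{multline}
To see this, regard $h_{ij}$ as an edge from $i$ to $j$. The left-hand side extracts the permutations of $I$, with their signs. The entries of $h(1+dh)^{-1}$ are sums over paths, with a factor $-d_b$ for each interior vertex $b$. The series $\det(1+dh)^{-\beta}$ supplies cycles, with a factor $\beta$ per cycle and $-d_b$ per vertex. A monomial $g$ therefore contributes only if its edges form a permutation of some $J\subset I$. Its contributions are obtained by inserting the elements $b\in I\setminus J$ one after the other. When $r$ edges are present, $b$ either forms a new loop or subdivides an edge, and the latter reverses the sign. This gives the factor $d_b(r-\beta)$, for $r=|J|,\ldots,|I|-1$, and proves \eqref{comb}.

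Take $X=\diag(u_1,\ldots,u_p,d_1,\ldots,d_q)$ and $\zeta_1=z$, $\zeta_2=1$. The matrix $\zeta+X\zeta h$ has lower block $1+dh$ and represents the point $z+Rh(1+dh)^{-1}$, where $R_{ab}=(u_a-d_b)z_{ab}$. From \eqref{Cf} and \eqref{comb} one obtains
\begin{equation}\label{affine}
\cC_k(X)=\sum_{j=0}^k(j-\beta)_{k-j}\sum_{|A|=|J|=j}e^{J}_{k-j}\,\det R_{AJ}\,\det(\partial_z)_{AJ}.
\end{equation}
Here $A$ and $J$ are sets of rows and columns of $z$, and $e_i^J$ is the elementary symmetric polynomial of degree $i$ in the $d_b$ with $b\notin J$. It will be used twice that
\begin{equation}\label{vdm}
\text{the matrix }\big(e^{\{b\}}_{k-1}\big)_{k,b=1}^q\text{ is invertible when the $d_b$ are distinct.}
\end{equation}
Indeed, its columns list the coefficients of the Lagrange polynomials $\prod_{b'\neq b}(s+d_{b'})$.

Formula \eqref{comb} with $d=s1$ also shows that, on homogeneous germs and for any $X$,
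\begin{equation}\label{shift}
\cC_k(X+s1)=\sum_{j=0}^k\binom{q-j}{k-j}(j-\beta)_{k-j}\,s^{k-j}\,\cC_j(X),\qquad k\leqslant q.
\end{equation}

\subsection{Adapted bases}

A Hermitian matrix $T=T_1\oplus T_2$ with distinct eigenvalues is said to be \emph{adapted} to $\Lambda$ if the last $q$ columns of $\Lambda$ span the Krylov space
\[
\operatorname{span}(v,Tv,\ldots,T^{q-1}v)
\]
of some cyclic vector $v$ of $T$. For diagonal $T$, Lagrange interpolation at $t_{p+1},\ldots,t_N$ shows that this means that $w$ is a Cauchy matrix:
\begin{equation}\label{cauchy}
w_{ab}=\frac{\alpha_a\alpha'_b}{t_a-t_{p+b}},\qquad\alpha_a,\alpha'_b\neq0.
\end{equation}
For $q=1$ this only asks that the entries of $w$ be nonzero.

An adapted $T$ exists whenever $\Lambda_{12}$ has rank $q$. Indeed, using $K$, one may suppose that $w_{ab}=\sigma_b\delta_{ab}$ with $\sigma_b>0$. Choose distinct real numbers $\tau_1,\ldots,\tau_p$, let $\mathbf 1=(1,\ldots,1)^t$, and put
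\[
T_1=\diag(\tau_1,\ldots,\tau_p)+\mathbf 1\mathbf 1^t,\qquad T_2=\diag(\tau_1,\ldots,\tau_q).
\]
Then $T_1w-wT_2=\mathbf 1\,(\sigma_1,\ldots,\sigma_q)$. The eigenvalues of $T_1$ are the $p$ distinct roots of $\sum_a(t-\tau_a)^{-1}=1$, which differ from the $\tau_a$. The eigenvectors $((t-\tau_a)^{-1})_a$ are not orthogonal to $\mathbf 1$. Hence \eqref{cauchy} holds in an orthonormal eigenbasis.

\section{The matrix elements as orthogonal polynomials in $pq$ variables}

In this section, the following result is established. Let $\ket n$ be any orthonormal basis of $\mathcal H_\beta$ whose vectors have definite levels $|n|$.

\begin{theorem}\label{T1}
Let $\beta>q-1$ be real, let $\Lambda\in U(p,q)$ have $\operatorname{rank}\Lambda_{12}=q$, and let $T$ be any matrix adapted to $\Lambda$. Then the joint spectrum of the $H_{ak}$ is simple, $W(x)=\bra x\pi(\Lambda)\ket0$ never vanishes, and
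\[
\bra x\pi(\Lambda)\ket n=W(x)\,M_n(x)
\]
for a unique polynomial $M_n$ in the $pq$ variables $x_{ak}$. It has total degree $|n|$. The $M_n$ with $|n|\leqslant m$ form a basis of the polynomials of degree at most $m$, and
\begin{equation}\label{orth}
\sum_x|W(x)|^2\,\overline{M_n(x)}\,M_{n'}(x)=\delta_{nn'}.
\end{equation}
\end{theorem}

The theorem rests on a local statement, in which $T$ is an arbitrary complex matrix and $p\geqslant1$ is unrestricted. Fix a number $t_0$ outside the spectrum of $T$, put $U=(t_0-T)^{-1}$, and expand
\[
B_k(t_0-s)=\cC_k\big(U(1-sU)^{-1}\big)=\sum_{j\geqslant0}B_{kj}\,s^j .
\]
For a polynomial $P$ in indeterminates $\omega_{kj}$, $1\leqslant k\leqslant q$, $j\geqslant0$, let $P(B)$ be its value at $\omega_{kj}=B_{kj}$. The Krylov space of $v$ under $T$ is that of $(t_0-T)^{q-1}v$ under $U$, so either matrix can be used to describe these spaces.

\begin{proposition}
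Let $\beta>q-1$, let $v$ be a cyclic vector of $T$, and let $\zeta_0=(v,Uv,\ldots,U^{q-1}v)$. For every differential operator $\mathcal D$ of order at most $m$, there is a polynomial $P$ of degree at most $m$ such that $(\mathcal Df)(\zeta_0)=(P(B)f)(\zeta_0)$ for all homogeneous germs $f$ at $\zeta_0$.
\end{proposition}

The Proposition is proved in Sections 3.1--3.3, and the theorem is deduced in Section 3.4.

\subsection{Order of vanishing at a Cauchy matrix}

Let $T$ be diagonal with distinct entries, so that $\zeta_0$ represents a matrix $w$ of the form \eqref{cauchy}. For $X=(t-T)^{-1}$, the matrix $R$ in \eqref{affine} is
\[
R_{ab}=\frac{(t_a-t_{p+b})\,z_{ab}}{(t-t_a)(t-t_{p+b})}.
\]
It has rank one at $z=w$. Its minors of size $j$ thus vanish there to order at least $j-1$, and they multiply derivatives of order $j$. Consequently, \emph{each $B_k(t)$ lowers the order of vanishing at $w$ by at most one.}

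\subsection{Reduction to a universal map}

If $\xi(u)$ is a row of $q$ polynomials, let $\xi(U)v$ be the matrix with columns $\xi_b(U)v$. Then $\zeta_0=\xi_0(U)v$ with $\xi_0=(1,u,\ldots,u^{q-1})$. Iterating \eqref{Cf} gives
\begin{equation}\label{prod}
\Big(\prod_{i=1}^mB_{k_i}(t_0-s_i)f\Big)(\zeta_0)=\prod_{i=1}^me_{k_i}(\partial_{h_i})\,f\big(\xi(U)v\big)\Big|_{h=0},
\quad \xi=\xi_0\prod_{i=1}^m\Big(1+\frac{u\,h_i}{1-s_iu}\Big).
\end{equation}
Here $\xi$ is a formal series in the $s_i$ and $h_i$, with coefficients polynomial in $u$. It can be written uniquely as
\[
\xi=\Big(\xi_0+\sum_{l\geqslant1}u^{q-1+l}Z_l\Big)\Gamma,
\]
where the rows $Z_l$ and the $q\times q$ matrix $\Gamma-1$ are formal series without constant term that do not involve $u$. By homogeneity,
\[
f\big(\xi(U)v\big)=(\det\Gamma)^{-\beta}\varphi(Z),\qquad\varphi(Z)=f\Big(\zeta_0+\sum_{l\geqslant1}U^{q-1+l}v\,Z_l\Big).
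\]
Fix an order of the factors in each monomial. Let $\Psi(\omega_{k_1j_1}\cdots\omega_{k_mj_m})$ be the coefficient of $s_1^{j_1}\cdots s_m^{j_m}$ in
\[
\prod_{i=1}^me_{k_i}(\partial_{h_i})\Big[(\det\Gamma)^{-\beta}\exp\sum_{l,b}Z_{lb}Y_{lb}\Big]_{h=0},
\]
where the $Y_{lb}$ are indeterminates, and extend $\Psi$ linearly. The map $\Psi$ depends only on $q$ and $\beta$. By \eqref{prod}, for all $p$, $T$, $v$ and $t_0$,
\begin{equation}\label{univ}
(P(B)f)(\zeta_0)=\Psi(P)(\partial_Z)\,\varphi(Z)\big|_{Z=0}.
\end{equation}

Give $u$ the weight $-1$, each $s_i$ the weight $1$, and the entry $(b,b')$ of each $h_i$ the weight $1+b-b'$. Then $\xi_b$ has weight $1-b$, so $\det\Gamma$ has weight $0$ and $Z_{lb}$ has weight $q+l-b$. The principal minors of size $k$ of $h_i$ have weight $k$. Hence $\Psi$ preserves weights if one sets
\[
\operatorname{wt}\omega_{kj}=k+j,\qquad\operatorname{wt}Y_{lb}=q+l-b.
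\]
In particular $\Psi(P)$ is a polynomial.

The map $\Psi$ does not increase the ordinary degree. To see this, take $T$ diagonal with distinct entries, and $p$ so large that $\Psi(P)$ involves only the $Y_{lb}$ with $l\leqslant p$. Since $v,\ldots,U^{N-1}v$ is a basis, the restriction of $\varphi$ to $Z_1,\ldots,Z_p$ is an arbitrary germ. By Section 3.1, the left-hand side of \eqref{univ} is zero when this germ vanishes to an order exceeding $\deg P$.

The correspondence $(k,j)=(q+1-b,l-1)$ matches the two sets of indeterminates and their weights. The polynomials of a given weight and of degree at most $m$ therefore form spaces of the same finite dimension on both sides. If $\Psi$ is injective, every polynomial in $Y$ of degree at most $m$ is thus of the form $\Psi(P)$ with $\deg P\leqslant m$. In the setting of the Proposition, $(\mathcal Df)(\zeta_0)$ is a combination of derivatives of $\varphi$ of order at most $m$ in $Z_1,\ldots,Z_p$. In view of \eqref{univ}, it only remains to prove that $\Psi$ is injective.

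\subsection{Injectivity}

Suppose that $\Psi(P)=0$, where $P$ involves only the $\omega_{kj}$ with $j<\ell$. By \eqref{univ},
\begin{equation}\label{kill}
(P(B)f)(w)=0
\end{equation}
for every $p$, every diagonal $T$ with distinct entries, every $w$ of the form \eqref{cauchy} and every germ $f$. We shall construct formal eigenfunctions that do not vanish at $w$ and whose eigenvalues are algebraically independent.

Take $p=q\ell$ and divide the rows into $q$ groups of $\ell$. Let $b(a)$ be the group of the row $a$. Fix distinct numbers $t_0,t_{p+1},\ldots,t_{p+q}$, and let the other points form clusters:
\[
t_a=t_{p+b(a)}+a\varepsilon .
\]
For $b\neq b(a)$ put $y_{ab}=z_{ab}/z_{a,b(a)}$. For a monomial in $y$, let $r_b$ be its degree in the rows of the group $b$ and $r'_b$ its degree in the column $b$. Call it \emph{balanced} if $r_b=r'_b$ for all $b$; this means that it is invariant under rescaling of the rows and columns of $z$.

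Let $\cE$ be the space of formal series in the balanced monomials with coefficients in $\C[\lambda_1,\ldots,\lambda_p]$, and let $\cE^+$ consist of those without constant term. The $C_I$ are differential operators with polynomial coefficients that commute with the rescalings. They therefore act on $\cE$ through
\[
f=\Big(\prod_az_{a,b(a)}^{\lambda_a}\Big)\,g(y),\qquad g\in\cE .
\]
The $B_{kj}$ are analytic at $\varepsilon=0$, and so is
\[
G=\sum_b\frac1{2\pi i}\oint(t-t_{p+b})B_2(t)\,dt,
\]
where the integrals are taken over fixed small circles around the $t_{p+b}$. All these operators act on $\cE[[\varepsilon]]$ and commute.

At $\varepsilon=0$, the operator $G$ becomes $G_0=\sum_b\cC_2(\Pi_b)$, where $\Pi_b$ projects on the coordinates of the group $b$ and on the coordinate $p+b$. For $X=\Pi_b$, the only nonzero entries of $R$ are $z_{ab'}$ for $b(a)=b\neq b'$, and $-z_{ab}$ for $b(a)\neq b$. Formula \eqref{affine} then gives
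\[
\cC_2(\Pi_b)=(1-\beta)r_b-r_br'_b+\mathcal K_b+\sum z_{ab'}z_{a'b}\,\partial_{ab}\partial_{a'b'},
\]
where the last sum is over $b(a)=b$, $b(a')\neq b$ and $b'\neq b$. This sum raises the degree in $y$. The operator $\mathcal K_b$ is the sum of $\det z_{AJ}\det(\partial_z)_{AJ}$ over the minors of size two with rows in the group $b$ and $b\notin J$. On a monomial, it acts as the sum of $1-(\text{exchange of column indices})$ over the $\binom{r_b}2$ pairs of factors from that block. Its eigenvalues thus lie in $[0,r_b(r_b-1)]$. The various $\mathcal K_b$ act on disjoint sets of variables.

On balanced polynomials of degree $r$, the degree preserving part of $G_0$ is therefore independent of $\lambda$, and its eigenvalues are at most
\[
\sum_b\big[(1-\beta)r_b-r_b^2+r_b(r_b-1)\big]=-\beta r .
\]
As $\beta>0$, it follows that $G_0$ maps $\cE$ into $\cE^+$ and is bijective on $\cE^+$.

The equation $Gg=\gamma g$ hence has a unique solution with $g\in1+\cE^+[[\varepsilon]]$ and $\gamma\in\C[\lambda][[\varepsilon]]$. Indeed, at the order $\varepsilon^0$ it gives $\gamma_0=0$ and determines $g_0$. At the order $\varepsilon^i$ it reads $G_0g_i=\gamma_ig_0+(\text{known terms})$. The constant term fixes $\gamma_i$, and then $g_i\in\cE^+$ is determined. The same argument gives uniqueness after any specialization of $\lambda$.

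Let $\omega_{kj}(\lambda,\varepsilon)$ be the constant term in $y$ of $B_{kj}g$. The difference $B_{kj}g-\omega_{kj}(\lambda,\varepsilon)g$ lies in $\cE^+[[\varepsilon]]$ and is killed by $G-\gamma$, which is injective on that space. Hence
\[
B_{kj}\,g=\omega_{kj}(\lambda,\varepsilon)\,g .
\]

At the Cauchy matrix $w_{ab}=1/(t_a-t_{p+b})$ one has $y_{ab}=O(\varepsilon)$. Evaluation at $w$ is thus defined on $\cE[[\varepsilon]]$, and $g$ takes the value $1+O(\varepsilon)$. Equation \eqref{kill} holds for each balanced monomial, all $\lambda$ and all small $\varepsilon\neq0$. Since $P(B)$ lowers the degree in $y$ by a bounded amount, it also holds for formal series. Applying it to $g$ gives
\begin{equation}\label{Pzero}
P\big(\omega(\lambda,\varepsilon)\big)=0 .
\end{equation}

The Jacobian of $\omega$ at $\lambda=0$ can be computed exactly. If only one $\lambda_a$ is nonzero and $b=b(a)$, then \eqref{affine} shows that $z_{ab}^{\lambda_a}$ is an eigenfunction of every $B_k(t)$. By uniqueness $g=1$ in this case. Thus $\partial\omega_{kj}/\partial\lambda_a$ at $\lambda=0$ is the coefficient of $(t_0-t)^j$ in
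\begin{equation}\label{jac}
(1-\beta)_{k-1}\;e^{\{b\}}_{k-1}\;\frac{t_a-t_{p+b}}{(t-t_a)(t-t_{p+b})},\qquad\text{with } d_{b'}=\frac1{t-t_{p+b'}} .
\end{equation}
The first factor is nonzero because $\beta>q-1$.

Let $\varepsilon\neq0$ be small. Suppose that a combination over $a$ of the functions \eqref{jac}, with coefficients $\kappa_a$, is $O((t-t_0)^\ell)$ for every $k$. By \eqref{vdm}, so is $\sum_{b(a)=b}\kappa_a(t_a-t_{p+b})/(t-t_a)$ for every $b$. The numerator of this rational function has degree less than $\ell$, so all the $\kappa_a$ vanish. The square matrix $(\partial\omega_{kj}/\partial\lambda_a)_{j<\ell}$ is therefore invertible over $\C((\varepsilon))$ at $\lambda=0$. By the formal inverse function theorem, the $\omega_{kj}(\lambda,\varepsilon)$ with $j<\ell$ are algebraically independent. Now \eqref{Pzero} forces $P=0$, and the Proposition is proved.

\subsection{Factorization and orthogonality relation}

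We return to Theorem \ref{T1}, where $T$ may be taken diagonal. Let $F_m$ be the image under $\pi(\Lambda)$ of the sum of the levels $0,\ldots,m$. It is spanned by the derivatives of order at most $m$ of $\ket z$ at $z=w$, and has dimension $\binom{pq+m}m$. By Section 3.1 and the Proposition,
\[
F_m=\{P(B)\ket w:\ \deg P\leqslant m\}.
\]
Taking the residue of \eqref{affine} at $t=t_a$ and setting $z=w$, one finds
\[
H_{ak}\ket w=(1-\beta)_{k-1}\sum_be^{\{b\}}_{k-1}\,w_{ab}\,\partial_{ab}\ket w,\qquad\text{with } d_{b'}=\frac1{t_a-t_{p+b'}} .
\]
By \eqref{vdm}, the vectors $\ket w$ and $H_{ak}\ket w$ span $F_1$. Each $B_{kj}$ thus agrees on $\ket w$ with an affine function of the $H_{ak}$, and by commutativity the two agree on every $F_m$. The map
\[
M\longmapsto M(H)\,\pi(\Lambda)\ket0
\]
therefore sends the polynomials of degree at most $m$ in $pq$ variables onto $F_m$. The dimensions are equal, so it is bijective.

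Define $M_n$ by $M_n(H)\pi(\Lambda)\ket0=\pi(\Lambda)\ket n$. The statements on degrees and bases follow, and the scalar product with $\ket x$ gives \eqref{main}. A polynomial vanishing on the spectrum is sent to zero by the above map, which gives uniqueness. A joint eigenvector orthogonal to $\pi(\Lambda)\ket0$ would be orthogonal to the dense space $\bigcup_mF_m$. Hence the spectrum is simple and $W(x)\neq0$. Finally, \eqref{orth} expresses the unitarity of $\pi(\Lambda)$. This proves Theorem \ref{T1}.

For $S=\diag(s_1,\ldots,s_p)$ with $|s_a|\leqslant1$, formula \eqref{vac} also gives
\[
\sum_x|W(x)|^2\prod_as_a^{x_{a1}}=\left[\frac{\det(1-w^\dagger w)}{\det(1-w^\dagger Sw)}\right]^\beta .
\]
For $q=1$ this is the generating function of the negative multinomial distribution.

\section{Duality, recurrence relations and difference equations}

In this section, the polynomials are shown to be bispectral. The upper right block of $\Lambda^{-1}$ also has rank $q$. One can thus take for $\ket n$ the Gaudin states of a matrix $\widetilde T$ adapted to $\Lambda^{-1}$, with $\widetilde H_{ak}\ket n=n_{ak}\ket n$. By \eqref{affine}, the vacuum has the label $0$ in both bases.

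\subsection{Duality}

Theorem \ref{T1} for $\Lambda^{-1}$ gives $\bra0\pi(\Lambda)\ket n\neq0$, so one may set
\[
R_n(x)=\frac{M_n(x)}{M_n(0)}=\frac{\bra0\pi(\Lambda)\ket0\,\bra x\pi(\Lambda)\ket n}{\bra x\pi(\Lambda)\ket0\,\bra0\pi(\Lambda)\ket n}.
\]
Let $\widetilde R_x(n)$ be the polynomials attached in the same way to $\Lambda^{-1}$. From $\pi(\Lambda)^\dagger=\pi(\Lambda^{-1})$ one obtains
\begin{equation}
R_n(x)=\overline{\widetilde R_x(n)} .
\end{equation}
The same function is thus a polynomial of degree $|n|$ in $x$ and a polynomial of degree $|x|$ in $n$.

\subsection{Recurrence relations and difference equations}

Since $H_{ak}F_m\subset F_{m+1}$, the operator $\pi(\Lambda)^\dagger H_{ak}\pi(\Lambda)$ raises the level by at most one. Being symmetric, it also lowers the level by at most one. Evaluating $\bra xH_{ak}\pi(\Lambda)\ket n$ in two ways gives the $pq$ recurrence relations
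\begin{equation}
x_{ak}\,M_n(x)=\sum_{|n'|-|n|\in\{0,\pm1\}}\bra{n'}\pi(\Lambda)^\dagger H_{ak}\pi(\Lambda)\ket n\,M_{n'}(x).
\end{equation}
The same argument for $\Lambda^{-1}$, applied to $\bra x\pi(\Lambda)\widetilde H_{ak}\ket n$, gives the $pq$ difference equations
\begin{equation}
n_{ak}\,M_n(x)=\sum_{|x'|-|x|\in\{0,\pm1\}}\frac{W(x')}{W(x)}\,\bra x\pi(\Lambda)\widetilde H_{ak}\pi(\Lambda)^\dagger\ket{x'}\,M_n(x').
\end{equation}
Both sums are finite.

\section{Generating function and special cases}

In this section, a generating function is given and is made explicit in two cases. Let $f_x(z)=\langle x|z\rangle$ and $\hat z=(\Lambda_{11}z+\Lambda_{12})(\Lambda_{21}z+\Lambda_{22})^{-1}$. Expanding $\bra x\pi(\Lambda)\ket z$ on the basis $\ket n$ gives
\begin{equation}\label{gen}
\sum_nM_n(x)\,\langle n|z\rangle=\det(1+\Lambda_{22}^{-1}\Lambda_{21}z)^{-\beta}\,\frac{f_x(\hat z)}{f_x(w)} .
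\end{equation}

\subsection{The case $q=1$: the polynomials of Griffiths}

For diagonal $T$ the Hamiltonians are the number operators, and $f_x$ is a multiple of $\prod_az_a^{x_a}$. The right-hand side of \eqref{gen} becomes
\[
(1+\Lambda_{22}^{-1}\Lambda_{21}z)^{-\beta-|x|}\prod_a\Big(1+\frac{(\Lambda_{11}z)_a}{(\Lambda_{12})_a}\Big)^{x_a}.
\]
Up to a rescaling of $z$, this is the generating function of \cite{Griffiths}. The factorizations of \cite{GMVZ,GV} are thus recovered, for every real $\beta>0$.

\subsection{The case $p=q=2$: Heun polynomials}

Let $T$ be diagonal and put
\[
\xi=\frac{z_{12}z_{21}}{z_{11}z_{22}},\qquad\theta=\xi\frac d{d\xi},\qquad r=\frac{(t_1-t_4)(t_2-t_3)}{(t_1-t_3)(t_2-t_4)} .
\]
The Cauchy matrices have $\xi=1/r$. Write $f_x=z_{11}^{\lambda_1}z_{12}^{\lambda_2}z_{22}^{\lambda_3}\,g(\xi)$. By \eqref{affine}, the eigenvalue equation for $H_{12}$ is the Heun equation
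\[
(1-r\xi)\big[(\lambda_1-\theta)(\lambda_3-\theta)-\xi^{-1}\theta(\theta+\lambda_2)\big]g+(1-\beta)(1-r)\,\theta g=\kappa g,
\]
where $(\lambda_1,\lambda_2,\lambda_3,\kappa)$ is related to $x$ by an affine change of variables. For $g=\sum_jg_j(1-r\xi)^j$ with $g_0=1$ and $g_{-1}=0$, it gives
\begin{align*}
(1-r)(j+1)(j+\beta-1)\,g_{j+1}={}&\big(\kappa-j[\lambda_1+\lambda_3+1-2j+r(\lambda_2+j)+(1-\beta)(1-r)]\big)g_j\\
&-(\lambda_1-j+1)(\lambda_3-j+1)\,g_{j-1}.
\end{align*}
The coefficient on the left does not depend on the four variables. Hence $g_j$ is a polynomial of total degree $j$ in them, and \eqref{gen} yields the $M_n$ explicitly. For nonnegative integers $\lambda_1,\lambda_2,\lambda_3$, the values of $\kappa$ in the spectrum are the roots of $g_{\min(\lambda_1,\lambda_3)+1}$.

\section{Optimality}

In this section, two features of Theorem \ref{T1} are shown to be unavoidable.

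\subsection{The range of $\beta$}

The remaining nontrivial unitary values are $\beta=1,\ldots,q-1$. For these, the level $1$ has dimension $pq$, while the level $\beta+1$ has dimension less than $\binom{pq+\beta}{\beta+1}$. The levels thus do not have the dimensions of the homogeneous components of any polynomial ring, and the conclusion of Theorem \ref{T1} fails in every basis.

\subsection{The dependence of the basis on $\Lambda$}

Suppose that a fixed orthonormal basis, labelled by points $x\in\mathbb R^{pq}$, satisfies \eqref{main} with $M_n$ affine for $|n|=1$, for all $\Lambda$ in a nonempty open subset of $U(p,q)$. We show that $q=1$.

The assumption says that $df_x=f_x\,(\vartheta_0+\sum_{i=1}^{pq}x_i\vartheta_i)$ on an open subset of the ball, with $1$-forms $\vartheta_i$ independent of $x$. The vector $\ket z$ and its $pq$ first derivatives are linearly independent. Hence the labels span $\mathbb R^{pq}$ affinely, and $\vartheta_1,\ldots,\vartheta_{pq}$ are pointwise independent. Solving for the $\vartheta_i$ with $pq+1$ affinely independent labels shows that, on a smaller open set, $\vartheta_i=d\phi_i$ with $\phi_i$ holomorphic. So $\phi=(\phi_1,\ldots,\phi_{pq})$ is a system of local coordinates, and $f_x$ is a multiple of $\exp(\phi_0+x\cdot\phi)$.

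For small $\theta\in\mathbb R^{pq}$, the diagonal unitary operator $e^{i\theta\cdot x}$ thus maps $\ket z$ to a multiple of $\ket{z'}$, where $\phi(z')=\phi(z)+i\theta$. The map $z\mapsto z'$ preserves the invariant metric $\partial\bar\partial\log\langle z|z\rangle$. The ball is a simply connected symmetric space, so this map extends to an element $g_\theta\in PU(p,q)$. The $g_\theta$ generate a connected abelian subgroup of dimension $pq$.

The vectors $\ket z$, with $z$ in a small open set, span a dense subspace and no two of them are orthogonal. They are eigenvectors of $\pi(g_\theta)^{-1}e^{i\theta\cdot x}$, which must then be a scalar. Hence $|\bra x\pi(g)\ket x|=1$ on the subgroup. On the other hand, all matrix elements tend to zero at infinity in $PU(p,q)$, because $|\bra0\pi(\Lambda)\ket0|=|\det\Lambda_{22}|^{-\beta}$ does and $\ket0$ is cyclic. The closure of the subgroup is therefore a compact torus. This gives $pq\leqslant p+q-1$, that is, $q=1$.

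\section{Vector-valued case}

In this section, the factorization is extended to all holomorphic discrete series and to their analytic continuation. The inequality $p\geqslant q$ is not assumed.

Let $\nu$ and $\mu$ be partitions of lengths $q'<p$ and $p'<q$, and let $S_\nu$ denote the Schur functor. Consider the $\gl_p\oplus\gl_q$-module
\[
V=S_\nu\C^p\otimes\big((S_\mu\C^q)^*\otimes{\det}^{-\beta}\big).
\]
Let $\cL=\C[E_{a,p+b}]\otimes V$ be the generalized Verma module of $\gl_N$ in which the $E_{p+b,a}$ annihilate $V$. By \cite{EHW}, it is irreducible and unitarizable exactly when $\beta>\min(q+q',p+p')-1$. Up to a character, the holomorphic discrete series are the cases $\beta>N-1$. Complex conjugation followed by the exchange of the two blocks interchanges $(p,\nu)$ and $(q,\mu)$, up to a character, and transposes $w$. There is thus no loss in assuming that $\beta>q+q'-1$.

\begin{theorem}\label{T2}
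Let $\beta>q+q'-1$, let $\pi$ be the unitary representation on the completion of $\cL$, and let $T$ be adapted to $\Lambda$. The operators $\Res_{t=t_c}B_k(t)$, $1\leqslant c,k\leqslant N$, have a simple joint spectrum. There is a vector $\ket0\in V$ such that \eqref{main} holds for all their eigenstates $\ket x$ and all $\ket n\in\cL$, with $W(x)\neq0$ and with $M_n$ a scalar polynomial in the eigenvalues.
\end{theorem}

Here the eigenvalues satisfy algebraic relations, and $M_n$ is unique only modulo these. The orthogonality relation \eqref{orth} again follows from unitarity.

\subsection{Reduction to a nilpotent matrix}

The residues in the theorem generate $\cA_T$. As in Section 3.4, it suffices to prove that $\pi(\Lambda)\cL=\cA_T\pi(\Lambda)\ket0$. This means that $\cL=\cA_\Theta\ket0$ for $\Theta=\Lambda^{-1}T\Lambda$.

The successive Krylov spaces of $\Lambda^{-1}v$ under $\Theta$ form a complete flag, whose $q$th member is spanned by the last $q$ coordinate vectors. After multiplying $\Lambda$ on the right by an element of $K$, the $i$th member is spanned by the last $i$ coordinate vectors for every $i$. Then $\Theta$ is the sum of a lower triangular matrix and of $\Theta_1=\sum_{c<N}\epsilon_cE_{c,c+1}$, with all $\epsilon_c\neq0$.

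Grade $\cL$ and $U(\gl_N)$ by $\rho=\diag(p-\frac12,p-\frac32,\ldots,\frac12-q)$. The lowest degree of $\cL$ is spanned by the lowest weight vector $\ket0$ of $V$. In the expansion of $\cC_k((t-\Theta)^{-1})$ at infinity, the coefficient of $t^{-k-j}$ is homogeneous of degree $j$ in $\Theta$. It equals the same coefficient for $\Theta_1$, which has $\rho$-degree $j$, plus terms of smaller $\rho$-degree. By induction on the degree, it is enough to prove that $\cL=\cA_{\Theta_1}\ket0$.

Suppose that this fails. The coefficients with $j=0$ are central. The graded Nakayama lemma then shows that
\begin{equation}\label{bad}
\cL\text{ has a two-dimensional graded quotient on which $\cA_{\Theta_1}$ acts by scalars.}
\end{equation}

\subsection{Embedding in a scalar representation}

Let $N'=p'+q'$, and let $\cM$ be the algebraic sum of the levels of $\mathcal H_\beta$ for the group $U(p+p',q+q')$. Filter $\cM$ by the degree in the raising operators that lie outside $\gl_N\oplus\gl_{N'}$. The Cauchy decomposition and unitarity give the branching rule of Jakobsen and Vergne \cite{JV},
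\begin{equation}\label{branch}
\cM=\bigoplus_{\tilde\mu,\tilde\nu}\cL_{\tilde\mu\tilde\nu}\otimes\cL'_{\tilde\mu\tilde\nu}.
\end{equation}
The sum is over partitions with at most $p'$ and $q'$ parts respectively. The module $\cL_{\tilde\mu\tilde\nu}$ is defined like $\cL=\cL_{\mu\nu}$, and $\cL'_{\tilde\mu\tilde\nu}$ is the generalized Verma module of $\gl_{N'}$ built on $S_{\tilde\mu}\C^{p'}\otimes(S_{\tilde\nu}\C^{q'})^*\otimes\det^{-\beta}$.

Up to a common shift, the infinitesimal character of $\cL'_{\tilde\mu\tilde\nu}$ consists of the numbers
\[
-\beta-\tilde\nu_{q'+1-i}-i\quad(1\leqslant i\leqslant q'),\qquad\tilde\mu_i-q'-i\quad(1\leqslant i\leqslant p').
\]
The former are at most $-\beta-1$, the latter are at least $-N'$, and $\beta+1>N'$. The center of $U(\gl_{N'})$ therefore separates the summands of \eqref{branch}.

Let $\Theta'=\sum_{c<N'}E_{c,c+1}\in\gl_{N'}$, define $\rho'\in\gl_{N'}$ like $\rho$, and consider
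\[
\mathbf T=(1+\Theta_1)^{-1}\oplus\Theta' .
\]
This matrix has one Jordan block for each eigenvalue, and hence a cyclic vector. The grading of $\cM$ by $\rho+\rho'$ is bounded below, with components of finite dimension. The elements of $\cA_{\mathbf T}$ lower neither the $\rho$-degree nor the $\rho'$-degree. The quotient $\overline{\cM}$ of $\cM$ by the components above any given total degree is thus a finite-dimensional $\cA_{\mathbf T}$-module. Its dual consists of wave functions that are polynomials in $z$.

The span of the $p+p'$ positive coordinate vectors is invariant under $\mathbf T$. The first $q+q'$ Krylov vectors of a cyclic vector therefore project to a basis of the quotient by this span. In other words, the point $\zeta_0$ of the Proposition has $\det\zeta_2\neq0$, and the polynomial wave functions define germs there. The Proposition applies since $\beta>q+q'-1$. It shows that a joint eigenfunction of $\cA_{\mathbf T}$ that vanishes at $\zeta_0$ is zero. Hence
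\begin{equation}\label{good}
\overline{\cM}\text{ has no two-dimensional quotient on which $\cA_{\mathbf T}$ acts by scalars.}
\end{equation}

Now filter $\overline{\cM}$ by the submodules of $\rho'$-degree at least $i$. On the associated graded space, $B_k(t)$ acts as
\[
B^0_k(t)=\cC_k\Big(\big(t-(1+\Theta_1)^{-1}\big)^{-1}\oplus t^{-1}1\Big).
\]
One has
\[
\big(t-(1+\Theta_1)^{-1}\big)^{-1}-t^{-1}=-t^{-2}\,(t^{-1}-1-\Theta_1)^{-1}.
\]
By \eqref{shift}, $B_k^0(t)$ thus acts on $\cM$ as an element of $\cA_{\Theta_1}\subset U(\gl_N)$. Moreover, the coefficient of $t^{-k}$ in its Laurent expansion at $0$ is $\cC_k(0\oplus1)$, and for $k\leqslant N'$ these elements generate the center of $U(\gl_{N'})$.

Take the same Laurent coefficients of the $B_k(t)$, $k\leqslant N'$. Let $\mathcal N\subset\overline{\cM}$ be their joint generalized eigenspace for the central character of $\cL'_{\mu\nu}$. It is a direct summand of $\overline{\cM}$ as an $\cA_{\mathbf T}$-module. Since central characters separate the summands of \eqref{branch}, the associated graded space of $\mathcal N$ is the truncation of $\cL\otimes\cL'_{\mu\nu}$. Its component of lowest $\rho'$-degree is a quotient of $\mathcal N$, and hence of $\overline{\cM}$. This component is a truncation of $\cL$ on which $\cA_{\mathbf T}$ acts through $\cA_{\Theta_1}$. When the degree of truncation is large enough, \eqref{bad} contradicts \eqref{good}. This proves Theorem \ref{T2}.

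\section{Conclusion}

The relation found in \cite{GMVZ} between $SO(d,1)$ and the multivariate Meixner polynomials has been shown to be the case $q=1$ of a relation that holds for every $U(p,q)$. The scalar representations with $\beta>q-1$ give self-dual bispectral orthogonal polynomials in $pq$ variables. The factorization of the matrix elements persists for all holomorphic discrete series, which provides the extension expected in \cite{GV}.

For $q\geqslant2$ the support of the weight is the spectrum of a Gaudin model instead of a lattice, and no product formula for $W(x)$ is claimed. The elements $\Lambda$ with $\operatorname{rank}\Lambda_{12}<q$ have not been treated, nor have the vector-valued unitary modules that are proper quotients of generalized Verma modules. It would be of interest to know whether the other Hermitian groups lead to similar families.

\end{document}
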